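\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OPT}{\mathrm{SW}_{\mathrm{opt}}}
\newcommand{\ALG}{\mathrm{SW}_{\mathrm{pp}}}
\newcommand{\SLOT}{\mathrm{SW}_{\mathrm{slot}}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\e}{\mathrm{e}}

\title{A Short Proof that Dynamic Posted Prices are\\ Asymptotically Optimal for MHR Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sale of heterogeneous items to $n$ identically distributed unit-demand buyers whose item values are independent and have monotone hazard rate. Braun, Buttkus and Kesselheim showed that dynamic posted prices achieve a $1-O\big(\frac{1}{\log n}\big)$ fraction of the expected optimal welfare, for any number of items.

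We give a short and self-contained proof of this theorem, with the explicit ratio $1-\frac{3}{1+\ln n}$. The proof splits the items at a single threshold and then sums two geometric series. We also give short proofs of the companion guarantee for perfectly correlated values, with ratio $1-\frac{\ln 4}{\ln n}$, and of the optimality of the rate.
\end{abstract}

\section{Introduction}

A seller who posts prices leaves all decisions to the buyers. They come one at a time, look at the prices of the unsold items, and take what they like best. No buyer gains by acting strategically, but an item may be gone before the buyer who values it most has arrived. The basic question is how much welfare is lost in this way.

We study this question for $m$ items and $n$ unit-demand buyers with independent and identically distributed valuations. The benchmark is the expected weight of a maximum-weight matching between buyers and items. Prices are \emph{dynamic}, so the seller may revise them after each buyer. For arbitrary distributions, a constant fraction of the benchmark is out of reach however large $n$ is: already for one item, the best possible guarantee is about $0.745$ \citep{HK82,CFHOV17}.

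\subsection{Distributions with Monotone Hazard Rate}

The picture changes for distributions with \emph{monotone hazard rate} (MHR), such as uniform and exponential ones. \citet{BBK21} proved that dynamic prices then lose only an $O(1/\log n)$ fraction of the welfare, uniformly over the distributions and the number of items. Their main theorem (Theorem~1 there) concerns \emph{independent valuations}, where each item has its own MHR distribution. They obtain the same rate for \emph{separable valuations}, where a buyer's values are fixed multiples of one MHR random variable (Theorem~3 there), and they show that the rate cannot be improved.

Their proof for independent valuations imitates the offline optimum. In each step it considers the probabilities with which an optimum for the remaining market uses the remaining items, and it obtains prices with proportional selling probabilities from Brouwer's fixed point theorem. These probabilities are themselves random and must be tracked over time. The welfare is then estimated through a weighted quantile rule, a lemma of \citet{BBDS17} on expected maxima, a further lemma comparing maxima with conditional tail expectations, and a case analysis.

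\subsection{Our Results and Techniques}

We reprove their three results on dynamic prices for unit-demand buyers, in the same model and for all $m$. None of the steps just listed is needed, and we import no lemma from earlier work. Their results on static prices and on subadditive buyers are separate theorems, which we do not treat.

\medskip\noindent\textbf{Independent Valuations (Section~\ref{sec:independent}).}
The ratio is $1-\frac{3}{1+\ln n}$. Our prices differ from those of \citet{BBK21}: each item costs the future welfare that is lost by selling it. Such prices do at least as well as every online allocation rule, so it suffices to find one good rule.

The difficulty lies in the case $m>n$, where the rule must decide which items to leave unsold. Our observation is that one threshold $\tau$ settles this. A few \emph{large} items should always be sold. All other items are worth about $\tau$ when sold to a suitable buyer, so only the number of such sales matters. We represent these sales by anonymous \emph{tickets}, and a buyer who draws a ticket simply takes her favorite among the remaining small items. Large items and tickets together form exactly $n$ slots, which can be treated symmetrically. The offline optimum appears only in one upper bound.

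\medskip\noindent\textbf{Separable Valuations (Section~\ref{sec:separable}).}
The ratio is $1-\frac{\ln 4}{\ln n}$. We keep the allocation rule of \citet{BBK21}, but analyze it by a variance computation in place of their concentration bounds and estimates for order statistics.

\medskip\noindent\textbf{Optimality (Section~\ref{sec:upper}).}
For completeness, we verify in a few lines that a loss of order $1/\log n$ is unavoidable.

\subsection{Further Related Work}

Several of our ingredients are known. From \citet{BBK21} we take the idea of giving a buyer the item for which her quantile is highest, with artificial quantiles for dummy items. This is their rule for $m\le n$, and our rule reduces to it in that case. What we add is the split into large and small items, the use of the dummies as tickets, and the direct analysis.

Pricing by differences of continuation values (Lemma~\ref{lem:prices}) is folklore. \citet{GM10} use such prices in the sequential assignment model of \citet{DLR72}, and \citet{BHKKO24} convert general prophet inequalities into posted prices. The dynamic program has exponentially many states. Like the original theorem, ours makes no claim about running time.

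Bounding the optimum by thresholds plus expected excesses goes back at least to \citet{SC84}. Lemma~\ref{lem:tail} is the classical fact that an increasing hazard rate implies an increasing hazard rate average \citep{BP75}. Tail bounds of this kind also underlie the extreme value theorems of \citet{CD11} and the single-item revenue guarantees of \citet{GZ18}.

For identical items, the rule in Section~\ref{sec:separable} is the certainty-equivalent heuristic, whose asymptotics for a fixed distribution are studied by \citet{KM26}. Charging the loss of such a rule to its wrong decisions is a standard device; see \citet{VB21}.

\section{Preliminaries}

There are $n\ge 2$ buyers and a set $M$ of $m$ items. Buyer $i$ has value $v_{i,j}\ge 0$ for item $j$ and wants at most one item. The vectors $(v_{i,j})_{j\in M}$ are i.i.d.\ across buyers, and their distribution is known. Buyers arrive in the order $1,\dots,n$.

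A \emph{posted-prices mechanism} shows buyer $i$ non-negative prices that depend only on $i$, the set of unsold items and the distribution. She chooses an option of maximum utility (value minus price), where leaving without an item has utility $0$. Ties may be broken arbitrarily. Let $\ALG$ be the total value of the buyers for the items they buy, and let $\OPT$ be the weight of a maximum-weight matching. The mechanism is \emph{$\beta$-competitive} if $\Ex{\ALG}\ge\beta\,\Ex{\OPT}$.

An \emph{online allocation rule} uses no prices. It sees the values of each buyer when she arrives and irrevocably gives her at most one unsold item, possibly using randomness.

We describe a continuous non-negative random variable $v$ by its tail $G(x)=\Prob{v>x}$. Thus $G(0)=1$, and $G(v)$ is uniform on $[0,1]$. The distribution is \emph{MHR} if $\ln G$ is concave. We use this assumption only through the following lemma, which also shows that $v$ has finite mean.

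\begin{lemma}\label{lem:tail}
Let $G$ be the tail of an MHR distribution and let $t\ge0$. Then $G(st)\ge G(t)^s$ for $0<s\le 1$, and $G(st)\le G(t)^s$ for $s\ge1$.
\end{lemma}

\begin{proof}
For $s\le1$, concavity and $\ln G(0)=0$ give $\ln G(st)\ge s\ln G(t)$. For $s\ge1$, apply this with $st$ in place of $t$ and $1/s$ in place of $s$.
\end{proof}

\section{The Bound for Independent Valuations}\label{sec:independent}

In this section, all $v_{i,j}$ are independent, and $v_{i,j}$ has an MHR distribution with tail $G_j$.

\subsection{Dynamic prices}

For $A\subseteq M$, let $V_{n+1}(A)=0$ and, for $i=n,\dots,1$,
\begin{equation}\label{eq:bellman}
V_i(A)=\Ex{\max\Big\{V_{i+1}(A),\ \max_{j\in A}\big(v_{i,j}+V_{i+1}(A\setminus\{j\})\big)\Big\}}.
\end{equation}
If $A$ is the set of unsold items when buyer $i$ arrives, we offer her item $j\in A$ at the price
\begin{equation}\label{eq:prices}
p^{(i)}_j=V_{i+1}(A)-V_{i+1}(A\setminus\{j\}).
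\end{equation}
By backward induction, each $V_i$ is monotone in $A$, so the prices are non-negative.

\begin{theorem}\label{thm:independent}
For independent MHR valuations and any number of items, the dynamic prices \eqref{eq:prices} are $\left(1-\frac{3}{1+\ln n}\right)$-competitive with respect to social welfare.
\end{theorem}

The first step of the proof removes the prices from the problem. It does not need independence across items.

\begin{lemma}\label{lem:prices}
Under the prices \eqref{eq:prices}, $\Ex{\ALG}$ is at least the expected welfare of any online allocation rule.
\end{lemma}

\begin{proof}
The values of buyer $i$ are independent of the past. By backward induction, a rule that has the set $A$ left therefore collects at most $V_i(A)$ in expectation from buyers $i,\dots,n$, with equality if it always chooses a maximizing term in \eqref{eq:bellman}. Subtracting $V_{i+1}(A)$ from these terms turns them into the utilities $0$ and $v_{i,j}-p^{(i)}_j$. So the buyers themselves choose maximizing terms.
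\end{proof}

\subsection{Large and small items}

Let $\tau\ge0$ be the smallest number for which the \emph{weights}
\[
q_j=\min\{1,\ nG_j(\tau)\}
\]
sum to at most $n$. By continuity, they sum to exactly $n$ unless $\tau=0$. Call item $j$ \emph{large} if $q_j=1$ and \emph{small} otherwise. Let $L$ be the set of large items and let $r=n-|L|\ge0$. If $\tau=0$, there are no small items. If $\tau>0$, the small items have total weight $r$.

Give each small item the \emph{target} $t_j=\tau$, and each large item a target $t_j\ge\tau$ with $G_j(t_j)=1/n$. In both cases $G_j(t_j)=q_j/n$. As $q_j\le1$, Lemma~\ref{lem:tail} yields
\begin{equation}\label{eq:tail}
G_j(st_j)\ge q_j\,n^{-s}\quad\text{for } 0<s\le1,
\qquad\qquad
G_j(st_j)\le q_j\,n^{-s}\quad\text{for } s\ge1.
\end{equation}
We compare both the optimum and an online rule with the number
\[
B=\sum_{j\in L}t_j+r\tau=\sum_{j\in M}q_jt_j .
\]

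\begin{lemma}\label{lem:opt}
$\Ex{\OPT}\le\left(1+\frac1{\ln n}\right)B$.
\end{lemma}

\begin{proof}
A matching uses at most $n$ items, so their targets sum to at most $n\tau+\sum_{j\in L}(t_j-\tau)=B$. Hence $\OPT\le B+\sum_{i,j}(v_{i,j}-t_j)^+$. By \eqref{eq:tail},
\[
\Ex{(v_{i,j}-t_j)^+}=t_j\int_1^\infty G_j(st_j)\,ds\le q_jt_j\int_1^\infty n^{-s}\,ds=\frac{q_jt_j}{n\ln n}.
\]
Summing over $i$ and $j$ gives the claim.
\end{proof}

\subsection{The allocation rule}

There are $n$ \emph{slots}: the large items, and $r$ \emph{tickets} with target $\tau$ each. The targets of the slots thus sum to $B$. Buyer $i$ has the \emph{score} $1-G_j(v_{i,j})$ for a large item $j$, and an independent uniform score in $[0,1]$ for each ticket. The rule is as follows.
\begin{quote}
Each buyer takes the free slot for which her score is highest. If it is a large item, she receives this item. If it is a ticket, she receives her favorite unsold small item, if there is one.
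\end{quote}
Every slot is taken exactly once. The $n^2$ scores are i.i.d.\ uniform, and they are independent of all values for small items. Let $\SLOT$ denote the welfare of this rule.

\begin{lemma}\label{lem:rule}
$\Ex{\SLOT}\ge\left(1-\frac2{\ln n}\right)B$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. Say that a slot \emph{fails} if the buyer who takes it obtains a value of at most $s$ times its target.

\emph{Large items.} If $j\in L$ fails, then by \eqref{eq:tail} it was taken with a score of at most $y=1-n^{-s}$. When $k$ slots are free, the highest score is at most $y$ with probability $y^k$. So the expected number of slots taken with a score of at most $y$ is $\sum_{k=1}^n y^k\le n^s$. The $n$ slots play symmetric roles in the assignment by scores, and hence
\begin{equation}\label{eq:large}
\Prob{j\text{ fails}}\le n^{s-1}.
\end{equation}

\emph{Tickets.} Suppose $\tau>0$. For $k\in\{1,\dots,r\}$, consider the buyer who takes a ticket when exactly $k$ tickets are free. Condition on all scores, which determine who she is, and on the values of all earlier buyers. This fixes the set $R$ of small items available to her and does not affect her values for them. At most $r-k$ small items are gone, each of weight at most $1$, so $\sum_{j\in R}q_j\ge k$. By \eqref{eq:tail}, her ticket fails with probability $\prod_{j\in R}\big(1-G_j(s\tau)\big)\le\exp(-kn^{-s})$. Therefore
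\begin{equation}\label{eq:tickets}
\Ex{\text{number of failing tickets}}\le\sum_{k\ge1}\exp(-kn^{-s})=\frac{1}{\exp(n^{-s})-1}\le n^s.
\end{equation}

\emph{Combination.} A random variable $Y\ge0$ and a target $t\ge 0$ satisfy $t-\Ex{Y}\le\Ex{(t-Y)^+}=t\int_0^1\Prob{Y\le st}\,ds$. We apply this to the value obtained in each slot and sum over the slots. By \eqref{eq:large} and \eqref{eq:tickets}, the latter being unnecessary if $\tau=0$,
\[
B-\Ex{\SLOT}\le\Big(\sum_{j\in L}t_j+n\tau\Big)\int_0^1n^{s-1}\,ds\le\frac{2B}{\ln n}.
\]
In the last step, $n\tau\le B$ holds because all $n$ slots have target at least $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
The claim is trivial if $\ln n\le2$. Otherwise, Lemmas~\ref{lem:prices}, \ref{lem:rule} and \ref{lem:opt} give
\[
\Ex{\ALG}\ge\Ex{\SLOT}\ge\frac{1-2/\ln n}{1+1/\ln n}\,\Ex{\OPT}=\left(1-\frac{3}{1+\ln n}\right)\Ex{\OPT}.\qedhere
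\]
\end{proof}

\section{The Bound for Separable Valuations}\label{sec:separable}

Now let $v_{i,j}=\alpha_jv_i$, where $\alpha_1\ge\alpha_2\ge\dots\ge0$ are constants and the types $v_i$ are i.i.d.\ with MHR tail $G$. We again post the prices \eqref{eq:prices}.

\begin{theorem}\label{thm:separable}
For separable MHR valuations and any number of items, the dynamic prices \eqref{eq:prices} are $\left(1-\frac{\ln 4}{\ln n}\right)$-competitive with respect to social welfare.
\end{theorem}

\begin{proof}
Assume $n\ge4$, as the claim is trivial otherwise. By Lemma~\ref{lem:prices}, we only need a good online rule. We may take $m=n$, by ignoring items beyond the $n$-th or adding worthless ones. When $k$ items remain, give buyer $i$ the one with the $\lceil ku_i\rceil$-th smallest index, where $u_i=G(v_i)$. Each remaining item is equally likely to be chosen, so the set of remaining items is always a uniformly random subset of its size.

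Call a buyer a \emph{winner} if she receives one of the items $1,\dots,\ell$. It suffices to prove, for each $\ell$, the claimed ratio between the expected total type of the winners and the expected sum of the $\ell$ largest types. Indeed, multiplying by $\alpha_\ell-\alpha_{\ell+1}\ge0$, with $\alpha_{n+1}=0$, and summing over $\ell$ then gives the theorem. The case $\ell=n$ is clear. For $\ell<n$, let $z=\ell/n$ and $\lambda=\ln(1/z)$, and choose $t$ with $G(t)=z$.

The $\ell$ largest types sum to at most $U=\ell t+\sum_i(v_i-t)^+$. There are exactly $\ell$ winners, so their total type is $U$ minus a \emph{loss} of $|v_i-t|$ for each winner with $v_i<t$ and each non-winner with $v_i>t$. Lemma~\ref{lem:tail} with $s=v_i/t$ gives $|v_i-t|\le\frac t\lambda\,|\ln(u_i/z)|$.

Consider the buyer $i$ who arrives when $k$ items remain, and let $x$ be the fraction of these items with index at most $\ell$. Since $kx$ is hypergeometric, $\Ex{x}=z$ and $\Ex{x^2}\le z^2+z(1-z)/k$. She wins exactly if $u_i\le x$, so she causes a loss only if $u_i$ lies between $z$ and $x$. As $u_i$ is uniform and independent of $x$, her expected loss is at most
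\[
\frac t\lambda\,\Ex{\int_z^x\ln\frac uz\,du}
=\frac{tz}\lambda\,\Ex{\frac xz\ln\frac xz}
\le\frac{tz}\lambda\,\ln\Ex{\frac{x^2}{z^2}}
\le\frac{tz}\lambda\,\ln\left(1+\frac{\e^\lambda-1}{k}\right).
\]
Here the first inequality is Jensen's, for the probability measure with density $x/z$. The last logarithm is convex in $\lambda$ and vanishes at $\lambda=0$. Hence its ratio to $\lambda$ can only grow when we replace $\lambda$ by $\ln n\ge\lambda$. The expected total loss is thus at most
\[
\frac{tz}{\ln n}\sum_{k=1}^n\ln\frac{k+n-1}{k}
=\frac{tz}{\ln n}\ln\binom{2n-1}{n}
\le\frac{\ln4}{\ln n}\,\ell t
\le\frac{\ln4}{\ln n}\,\Ex{U}.\qedhere
\]
\end{proof}

\section{An Upper Bound on the Competitive Ratio}\label{sec:upper}

The rate in both theorems is optimal. The example is that of \citet[Proposition~1]{BBK21}: a single item with exponential values, which belongs to both of our settings. Below, $H_n$ is the $n$-th harmonic number and $\gamma\approx0.577$ is Euler's constant.

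\begin{proposition}
For one item with values drawn from $\mathrm{Exp}(1)$, no posted-prices mechanism is better than $\left(1-\frac{\gamma-o(1)}{\ln n}\right)$-competitive.
\end{proposition}

\begin{proof}
By \eqref{eq:bellman}, the best online welfare $w_k$ with $k$ buyers satisfies $w_0=0$ and $w_{k+1}=w_k+\e^{-w_k}$. So $y_k=\e^{w_k}$ satisfies $y_0=1$ and $y_{k+1}=y_k\,\e^{1/y_k}$. We use $1+x\le\e^x\le1+x+x^2$ for $x\in[0,1]$. The first inequality gives $y_k\ge k+1$, and the second then gives $y_{k+1}\le y_k+1+\frac1{k+1}$. Hence $w_n\le\ln(1+n+H_n)=\ln n+o(1)$, whereas $\Ex{\OPT}=H_n=\ln n+\gamma+o(1)$.
\end{proof}

\end{document}
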